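\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{remark*}{Remark}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\partitle}[1]{\textbf{#1}}

\title{Ramsey numbers of a fixed poset versus a Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For a poset $P$, the \emph{poset Ramsey number} $R(P,\Q_n)$ is the least dimension of a Boolean lattice that cannot be colored blue and red without creating a blue induced copy of $P$ or a red induced copy of $\Q_n$. Gr\'osz, Methuku and Tompkins proved that $R(\Q_2,\Q_n)=n+O(n/\log n)$. Axenovich and Winter conjectured that $R(P,\Q_n)=n+o(n)$ for every fixed $P$, and Winter conjectured that $R(P,\Q_n)=n+\omega(n/\log n)$ for some fixed $P$.

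\medskip
\noindent We prove the first conjecture and disprove the second: if $P$ has height $h$ and $n$ is large, then $R(P,\Q_n)\le n+50hn/\log_2 n$. Together with a lower bound of Axenovich and Winter, this determines the order of magnitude of $R(P,\Q_n)-n$ for every poset $P$. In particular, $R(\Q_m,\Q_n)=n+\Theta(n/\log n)$ for every fixed $m\ge2$. The main step is to show that a family in $\Q_N$ with no induced copy of $P$ has only $2^{O(hN)}$ chains of length at most $N^{1/5}$.
\end{abstract}

\section{Introduction}

\partitle{Background and definitions.} Ramsey theory asks how large a structure must be before each of its two-colorings contains a prescribed monochromatic part. For partially ordered sets (\emph{posets}), such questions go back to Ne\v{s}et\v{r}il and R\"odl~\cite{NR} and to Kierstead and Trotter~\cite{KT}. The version considered here, in which the colored structure is a Boolean lattice, was introduced by Axenovich and Walzer~\cite{AWalzer}.

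We write $[n]=\{1,\ldots,n\}$, and $\Q_n$ denotes the \emph{Boolean lattice} of all subsets of $[n]$, ordered by inclusion. A family $\F\subseteq\Q_N$ contains an \emph{induced copy} of a finite poset $P$ if there is a map $\varphi:P\to\F$ such that $\varphi(q)\subseteq\varphi(p)$ holds exactly when $q\le p$. The \emph{height} of $P$ is the number of elements in a longest chain of $P$. An element $p$ \emph{covers} $q$ if $q<p$ and no element lies strictly between them. The \emph{poset Ramsey number} $R(P,\Q_n)$ is the least $N$ such that, whenever $\Q_N$ is partitioned into a blue family $\B$ and a red family $\R$, either $\B$ contains an induced copy of $P$ or $\R$ contains an induced copy of $\Q_n$.

\partitle{Off-diagonal poset Ramsey numbers.} Let $P$ be a fixed poset of height $h$, and let $n$ grow. Axenovich and Walzer~\cite{AWalzer} showed that $n+h-1\le R(P,\Q_n)\le hn+O(1)$. For Boolean lattices, Lu and Thompson~\cite{LT} lowered the coefficient of $n$; for instance, they proved $R(\Q_3,\Q_n)\le\frac{37}{16}n+\frac{39}{16}$. For large $m$ and $n\ge m$, Axenovich and Winter~\cite{AWdiag} obtained $R(\Q_m,\Q_n)\le(m-(1-o(1))\log_2m)n$.

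For $\Q_2$, Gr\'osz, Methuku and Tompkins~\cite{GMT} found the right coefficient by proving that
\[
R(\Q_2,\Q_n)\le n+(2+o(1))\frac{n}{\log_2n}.
\]
The second term also has the right order. Call a poset \emph{trivial} if it is a disjoint union of chains with no relations between different chains. Axenovich and Winter~\cite{AWfixed} proved that $R(P,\Q_n)=n+O(1)$ if $P$ is trivial, and that otherwise
\begin{equation}\label{eq:lower}
R(P,\Q_n)\ge n+\frac{n}{15\log_2n}\qquad\text{for all large }n.
\end{equation}
Upper bounds of the form $n+O(n/\log n)$ were then found for complete multipartite posets~\cite{WinterI}, the N-shaped poset~\cite{AWN} and subdivided diamonds~\cite{WinterIII}. All of these posets have order dimension at most~$2$.

Axenovich and Winter~\cite{AWfixed} conjectured that $R(P,\Q_n)=n+o(n)$ for every fixed $P$. Winter~\cite{WinterIII} conjectured that nevertheless $R(P,\Q_n)=n+\omega(n/\log n)$ for some fixed $P$, and suggested $\Q_3$ as a candidate. (See Conjectures 21--23 in the arXiv version of~\cite{WinterIII}.) Our main result proves the first conjecture and disproves the second.

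\begin{thm}\label{thm:main}
For every poset $P$ of height $h$, there is an integer $n_0$ such that for all $n\ge n_0$,
\[
R(P,\Q_n)\le n+50h\frac{n}{\log_2n}.
\]
\end{thm}

The coefficient depends only on the height of $P$, and not on its size or dimension. In view of \eqref{eq:lower}, exactly two kinds of behavior occur.

\begin{cor}\label{cor:dichotomy}
For every fixed poset $P$,
\[
R(P,\Q_n)=\begin{cases}n+O(1)&\text{if $P$ is trivial,}\\ n+\Theta(n/\log n)&\text{otherwise.}\end{cases}
\]
In particular, $R(\Q_m,\Q_n)=n+\Theta(n/\log n)$ for every fixed $m\ge2$.
\end{cor}

The proof also allows the first poset to grow with $n$.

\begin{thm}\label{thm:growing}
There is an integer $n_0$ such that for all $n\ge n_0$ and $1\le m\le\frac{\log_2n}{30\log_2\log_2n}$,
\[
R(\Q_m,\Q_n)\le n+50(m+1)\frac{n}{\log_2n}.
\]
\end{thm}

Thus $R(\Q_m,\Q_n)=(1+o(1))n$ throughout this range. This fails in the diagonal case, where Gajdzica, Hodor and Micek~\cite{GHM} recently proved that $R(\Q_n,\Q_n)=\Omega((n/\log n)^{3/2})$. We have not optimized the constant $50$, and we do not prove that the linear dependence on the height is necessary.

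\partitle{Counting chains.} As in \cite{GMT,WinterI}, the starting point is that a coloring with no red copy of $\Q_n$ has many blue chains. In those papers, the chains are separated by a bounded number of their members, which is possible because of the special form of $P$. We instead bound the number of chains in a family avoiding an arbitrary poset.

Let $P$ be a poset of height $h$, and let $\Delta\ge1$ be such that each element of $P$ covers at most $\Delta$ elements. We say that an integer $N$ is \emph{large for $P$} if
\begin{equation}\label{eq:large}
N\ge|P|^4\bigl(\Delta(\log_2N)^{10}\bigr)^{2h}.
\end{equation}

\begin{thm}\label{thm:chains}
There is an absolute constant $N_0$ with the following property. Let $P$ be a poset of height $h$, let $N\ge N_0$ be large for $P$, and let $\F\subseteq\Q_N$ contain no induced copy of $P$. Then for every integer $1\le t\le N^{1/5}$, there are at most $2^{8hN}$ sequences $F_1\subseteq F_2\subseteq\dots\subseteq F_t$ of members of $\F$.
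\end{thm}

The whole lattice $\Q_N$ has $(t+1)^N$ such sequences. For $h\ge2$, an exponential bound is unavoidable: $h-1$ equally spaced layers contain no copy of $P$, and they contain $(h-o(1))^N$ chains with $h-1$ members. For our application it is essential that the bound does not depend on $t$, and that $t$ may be a power of $N$.

We deduce Theorems \ref{thm:main} and \ref{thm:growing} from Theorem~\ref{thm:chains} in Section~\ref{sec:upper}, and we prove Theorem~\ref{thm:chains} in Section~\ref{sec:chains}.

\section{Upper bound: Proof of Theorems \ref{thm:main} and \ref{thm:growing}}\label{sec:upper}

The following lemma is contained in \cite[Claim 3]{GMT}. We include a short proof.

\begin{lem}[Gr\'osz, Methuku and Tompkins \cite{GMT}]\label{lem:chain}
Let $\B\sqcup\R=\Q_{n+k}$, where $\R$ contains no induced copy of $\Q_n$. Let $y_1,\ldots,y_k$ be an ordering of $[n+k]\setminus[n]$, and put $Y_i=\{y_1,\ldots,y_i\}$. Then there are sets $A_0\subseteq A_1\subseteq\dots\subseteq A_k\subseteq[n]$ such that $A_i\cup Y_i\in\B$ for all $0\le i\le k$.
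\end{lem}

\begin{proof}
For $A\subseteq[n]$, let $\alpha(A)$ be the largest $a\in\{0,\ldots,k+1\}$ for which there are sets $A_0\subseteq\dots\subseteq A_{a-1}\subseteq A$ with $A_i\cup Y_i\in\B$ for all $i<a$. The function $\alpha$ is nondecreasing. Suppose that $\alpha([n])\le k$. Then $A\cup Y_{\alpha(A)}\in\R$ for every $A$, since otherwise the sequence defining $\alpha(A)$ could be extended by $A$ itself. The map $A\mapsto A\cup Y_{\alpha(A)}$ therefore gives an induced copy of $\Q_n$ in $\R$, a contradiction. Hence $\alpha([n])=k+1$.
\end{proof}

Both theorems will follow from the next claim.

\begin{claim}\label{claim:ramsey}
Suppose that $n$ exceeds a suitable absolute constant, and that every integer between $n$ and $2n$ is large for $P$. Then $R(P,\Q_n)\le n+50hn/\log_2n$.
\end{claim}

\begin{proof}
Let $k=\lfloor50hn/\log_2n\rfloor$ and $N=n+k$. Since $n$ is large for $P$, we have $h\le\log_2n/(20\log_2\log_2n)$. Hence $N\le1.1n$, and $N$ is large for $P$. Assume that $\B\sqcup\R=\Q_N$, where $\B$ has no induced copy of $P$ and $\R$ has no induced copy of $\Q_n$.

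Let $t=\lfloor N^{1/5}\rfloor$, and take any function $\beta:[N]\setminus[n]\to[t+1]$. Order $[N]\setminus[n]$ so that $\beta$ is nondecreasing. The chain given by Lemma~\ref{lem:chain} for this ordering contains blue sets $F_1\subseteq\dots\subseteq F_t$ with
\[
F_i\setminus[n]=\{y:\beta(y)\le i\}\qquad\text{for every }i\in[t].
\]
This sequence determines $\beta$. So Theorem~\ref{thm:chains}, applied to $\B$, gives $N^{k/5}\le(t+1)^k\le2^{8hN}$. It follows that
\[
k\le\frac{40hN}{\log_2N}\le\frac{44hn}{\log_2n},
\]
which contradicts the choice of $k$.
\end{proof}

If $P$ is fixed, then every sufficiently large integer is large for $P$, and Theorem~\ref{thm:main} follows. For $P=\Q_m$ we have $|P|=2^m$ and $h=m+1$, and we may take $\Delta=m$. If $m$ is as in Theorem~\ref{thm:growing} and $n\le N\le2n$, then the right-hand side of \eqref{eq:large} is at most
\[
2^{4m}(\log_2(2n))^{22(m+1)}\le n^{22/30+o(1)},
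\]
which is less than $n$ for large $n$. This proves Theorem~\ref{thm:growing}.

\section{Counting chains: Proof of Theorem \ref{thm:chains}}\label{sec:chains}

Fix $P$, $N$ and $\F$ as in Theorem~\ref{thm:chains}. We first describe the plan.

\emph{Outline of the proof.} We regard a chain as a \emph{schedule}, which tells each element of $[N]$ when to enter. We look for a \emph{ladder}: a sequence of schedules in which one large set $X$ enters later and later. Each schedule of a ladder passes through the set that its predecessor had reached just before $X$ entered. By the time it takes in $X$ itself, it contains the set that its predecessor had reached just after $X$ entered.

A ladder alone does not give a copy of $P$, since $X$ might only ever move as a whole. For this reason we first pass to a random subfamily of the schedules, losing a factor of $2^{O(hN)}$. In a ladder formed by the remaining schedules, small subsets of $X$ can be moved almost on their own. More precisely, two consecutive steps of the ladder supply, for every small $U\subseteq X$, a member of $\F$ that contains $U$ and few of the other elements that have yet to enter. With $2h$ steps, we can then embed $P$ one level at a time.

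It remains to bound the number of schedules when there is no such ladder. We label the elements of $[N]$ according to the lengths of the ladders to which they belong. When two schedules diverge, the last element that one of them needs in order to catch up with the other gains a step of a ladder. If the two schedules have the same labels, this forces a certain intersection to be nonempty but small. A linear independence argument then shows that few schedules share the same labels.

The labeling is in the spirit of Erd\H{o}s and Szekeres~\cite{ES}, and the linear independence argument follows the polynomial method for restricted intersections, as in~\cite{ABS}. Looking for members of a family inside random sets is a familiar idea from the work on sunflowers and thresholds~\cite{ALWZ,PP}.

We now fix the parameters. Let $L=\log_2N$, and put
\begin{gather*}
r=2h,\qquad b=\bigl\lfloor N^{1/(8h)}\bigr\rfloor,\qquad T=b^r,\\
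\lambda=\lceil3L\rceil,\qquad g=|P|^2\bigl(\lambda(\Delta+1)\bigr)^h,\qquad s=\lceil2r^3bL\rceil.
\end{gather*}
By \eqref{eq:large}, we have $h\le L/20$ and $N^{1/(8h)}\ge L^{5/2}$. Hence $b\ge2$ and $T\ge N^{1/4}(1-2hL^{-5/2})\ge N^{1/4}/2$, so
\begin{equation}\label{eq:T}
N^{1/5}+1\le T\le N^{1/4}.
\end{equation}
Moreover, $\lambda(\Delta+1)\le8\Delta L$, $s\le17h^3bL$, and $8\cdot17^2h^6L^3\le L^{10}$. Using \eqref{eq:large} again, we get
\begin{equation}\label{eq:room}
g\,b^rs^r\le|P|^2(8\Delta L)^h(17h^3L)^{2h}b^{4h}\le|P|^2(\Delta L^{10})^hN^{1/2}\le N.
\end{equation}

A \emph{schedule} is a map $\tau:[N]\to[T]$ such that $\{z:\tau(z)\le i\}\in\F$ for every $1\le i\le T-1$. Let $\Sigma$ be the set of all schedules. They are in bijection with the sequences $F_1\subseteq\dots\subseteq F_{T-1}$ in $\F$. A shorter sequence can be padded by repeating its last term. So, by \eqref{eq:T}, it suffices to prove that $|\Sigma|\le2^{8hN}$.

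For each $\ell\in[r]$, split $[T]$ into $b^\ell$ intervals of equal length, called the \emph{blocks of level $\ell$}. We denote the level of a block $I$ by $\ell(I)$. The \emph{parent} of $I$ is the block of level $\ell(I)-1$ that contains $I$, or $[T]$ if $\ell(I)=1$. There are at most $2T$ blocks in all. We write $I<J$ if $\max I<\min J$. For a schedule $\tau$ and a block $I$, let
\[
S^-_\tau(I)=\{z:\tau(z)<\min I\},\qquad S^+_\tau(I)=\{z:\tau(z)\le\max I\},\qquad E_\tau(I)=\{z:\tau(z)\in I\}.
\]
Thus $E_\tau(I)=S^+_\tau(I)\setminus S^-_\tau(I)$ is the set of elements that enter during $I$.

\subsection{Passing to typical schedules}\label{subsec:typical}

For a finite set $E$ and a family $\A$ of subsets of $E$, let $\mu(\A)$ be the probability that a random subset of $E$ belongs to $\A$, where each element is included independently with probability $1/3$. Estimates of the following kind are standard, and are usually proved by Frankl's random walk method; see~\cite{FLST}. We give a proof by induction.

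\begin{lem}\label{lem:cross}
Let $k\ge0$ be an integer, and let $\A,\A'$ be families of subsets of $E$ such that $|A\cap A'|\ge k$ for all $A\in\A$ and $A'\in\A'$. Then $\mu(\A)\mu(\A')\le4^{-k}$.
\end{lem}

\begin{proof}
We use induction on $|E|$. The statement is clear if $k=0$ or $E=\emptyset$. Otherwise fix $e\in E$. Let $a_0$ and $a_1$ be the measures of the families $\{A\in\A:e\notin A\}$ and $\{A\setminus\{e\}:e\in A\in\A\}$ on the ground set $E\setminus\{e\}$. Define $a'_0$ and $a'_1$ in the same way for $\A'$. Then
\[
9\mu(\A)\mu(\A')=4a_0a'_0+2a_0a'_1+2a_1a'_0+a_1a'_1.
\]
Put $\varepsilon=4^{-k}$. By induction, each of $a_0a'_0$, $a_0a'_1$ and $a_1a'_0$ is at most $\varepsilon$, and $a_1a'_1\le4\varepsilon$. If $a_1a'_1\le\varepsilon$, we are done. Otherwise $a_1a'_1=x\varepsilon$ with $1<x\le4$, and
\[
a_0a'_0=\frac{(a_0a'_1)(a_1a'_0)}{a_1a'_1}\le\frac{\varepsilon}{x}.
\]
Therefore $9\mu(\A)\mu(\A')\le(4/x+4+x)\varepsilon\le9\varepsilon$.
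\end{proof}

Suppose that a set $W_I\subseteq[N]$ is assigned to every block $I$. We call a schedule $\tau$ \emph{typical} if it has the following two properties.
\begin{enumerate}
\item[\textbf{T1.}] $E_\tau(I)\subseteq W_I$ for every block $I$.
\item[\textbf{T2.}] Let $I<J<K$ be blocks of any levels, let $U\subseteq[N]$ be nonempty, and let
\[
\G=\{F\in\F:S^-_\tau(I)\cup U\subseteq F\subseteq S^+_\tau(J)\}.
\]
If some $F\in\G$ satisfies $F\cap E_\tau(J)\subseteq W_I$, then some $F'\in\G$ satisfies
\[
|F'\cap E_\tau(J)\cap W_K|<\lambda|U|.
\]
\end{enumerate}

\begin{claim}\label{claim:typical}
The sets $W_I$ can be chosen so that at least $\frac12\,3^{-rN}|\Sigma|$ schedules are typical.
\end{claim}

\begin{proof}
Put $z$ into $W_I$ with probability $1/3$, independently for all pairs $(z,I)$. Fix a schedule $\tau$. Property T1 says that $z\in W_I$ for the $rN$ pairs with $\tau(z)\in I$, so it holds with probability $3^{-rN}$. We condition on this event.

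Fix $I<J<K$ and $U$ as in T2, and write $E=E_\tau(J)$. The family $\G$ does not depend on the random choices. If $z\in E$, then $\tau(z)$ lies in neither $I$ nor $K$. So the conditioning does not affect $W_I\cap E$ and $W_K\cap E$, and these are independent random subsets of $E$ with distribution $\mu$. Let
\begin{align*}
\A&=\{A\subseteq E:F\cap E\subseteq A\text{ for some }F\in\G\},\\
\A'&=\{A'\subseteq E:|F\cap A'|\ge\lambda|U|\text{ for every }F\in\G\}.
\end{align*}
Every member of $\A$ meets every member of $\A'$ in at least $\lambda|U|$ elements. Property T2 fails for $I,J,K,U$ exactly when $W_I\cap E\in\A$ and $W_K\cap E\in\A'$. By Lemma~\ref{lem:cross}, this has probability at most $4^{-\lambda|U|}\le N^{-6|U|}$.

Summing over all choices of $I,J,K,U$, the conditional probability that T2 fails is at most
\[
(2T)^3\sum_{u\ge1}N^uN^{-6u}\le\frac12.
\]
Hence each schedule is typical with probability at least $\frac12\,3^{-rN}$, and the claim follows by averaging.
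\end{proof}

From now on we fix such sets $W_I$, and we denote the set of typical schedules by $\Omega$.

\subsection{A ladder with a large core gives a copy of $P$}\label{subsec:ladder}

A \emph{ladder of length $j$} is a sequence $(\tau_0,I_0),\ldots,(\tau_j,I_j)$, where $\tau_0,\ldots,\tau_j\in\Omega$ and $I_0<\dots<I_j$ are blocks of any levels, such that for every $0\le i<j$,
\begin{equation}\label{eq:ladder}
S^-_{\tau_i}(I_i)=S^-_{\tau_{i+1}}(I_i)\qquad\text{and}\qquad S^+_{\tau_i}(I_i)\subseteq S^+_{\tau_{i+1}}(I_{i+1}).
\end{equation}
We say that the ladder \emph{ends at} $(\tau_j,I_j)$. Its \emph{core} is the set $\bigcap_{i=0}^jE_{\tau_i}(I_i)$.

Consider a ladder of length $r$, and write
\[
A_i=S^-_{\tau_i}(I_i),\qquad B_i=S^+_{\tau_i}(I_i),\qquad E_i=B_i\setminus A_i=E_{\tau_i}(I_i).
\]
By \eqref{eq:ladder}, we have $A_0\subseteq A_1\subseteq\dots\subseteq A_r$ and $B_0\subseteq B_1\subseteq\dots\subseteq B_r$. Also, $B_i\in\F$ for $i<r$, because then $\max I_i\le T-1$.

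\begin{claim}\label{claim:extend}
For every $0\le i\le r-2$ and every nonempty $U\subseteq E_i$, there is a set $\Phi_i(U)\in\F$ such that
\[
A_i\cup U\subseteq\Phi_i(U)\subseteq B_{i+1}\qquad\text{and}\qquad|\Phi_i(U)\setminus A_{i+2}|<\lambda|U|.
\]
\end{claim}

\begin{proof}
We apply T2 to the schedule $\tau_{i+1}$ and the blocks $I_i<I_{i+1}<I_{i+2}$. By \eqref{eq:ladder}, the family $\G$ consists of the sets $F\in\F$ with $A_i\cup U\subseteq F\subseteq B_{i+1}$. The set $B_i$ belongs to $\G$. Moreover, by T1 for $\tau_i$,
\[
B_i\cap E_{i+1}\subseteq B_i\setminus A_i=E_i\subseteq W_{I_i}.
\]
So there is an $F'\in\G$ with $|F'\cap E_{i+1}\cap W_{I_{i+2}}|<\lambda|U|$. By T1 for $\tau_{i+2}$,
\[
F'\setminus A_{i+2}\subseteq B_{i+1}\setminus A_{i+2}\subseteq E_{i+1}\cap E_{i+2}\subseteq E_{i+1}\cap W_{I_{i+2}}.
\]
Hence we may take $\Phi_i(U)=F'$.
\end{proof}

\begin{claim}\label{claim:embed}
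Every ladder of length $r$ has a core with fewer than $g$ elements.
\end{claim}

\begin{proof}
Suppose that a ladder of length $r=2h$ has a core $X$ with $|X|\ge g$. We use the notation above, and fix the sets $\Phi_i(U)$ once and for all. We will find an induced copy of $P$ in $\F$.

For $p\in P$, let $\rho(p)\in\{0,\ldots,h-1\}$ be the number of elements in a longest chain strictly below $p$. Put $d_i=(\lambda(\Delta+1))^i$. Choose elements $x_p\in X$, for $p\in P$, independently and uniformly at random. By induction on $i=\rho(p)$, we define sets $\varphi(p)\in\F$ satisfying
\begin{equation}\label{eq:invariant}
\varphi(p)\subseteq B_{2i+1}\qquad\text{and}\qquad|\varphi(p)\setminus A_{2i+2}|<d_{i+1}.
\end{equation}
Given $p$ with $\rho(p)=i$, let
\[
U_p=\{x_p\}\cup\bigcup_{q\text{ covered by }p}\bigl(\varphi(q)\setminus A_{2i}\bigr).
\]
Each $q$ in this union has $\rho(q)\le i-1$. So \eqref{eq:invariant} for $q$ gives $\varphi(q)\subseteq B_{2i}$ and $|\varphi(q)\setminus A_{2i}|<d_i$. As $x_p\in X\subseteq E_{2i}$, it follows that $U_p\subseteq E_{2i}$ and $|U_p|\le(\Delta+1)d_i$. Set $\varphi(p)=\Phi_{2i}(U_p)$. Then \eqref{eq:invariant} holds for $p$ by Claim~\ref{claim:extend}.

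Since $\varphi(p)\supseteq A_{2i}\cup U_p$, the set $\varphi(p)$ contains $x_p$, and it contains $\varphi(q)$ whenever $p$ covers $q$. Thus $q\le p$ implies $\varphi(q)\subseteq\varphi(p)$.

Now suppose that $q\not\le p$. The core $X$ is disjoint from all of the sets $A_0,\ldots,A_r$, so \eqref{eq:invariant} gives $|\varphi(p)\cap X|<d_h$. By construction, $\varphi(p)$ is determined by the elements $x_{p'}$ with $p'\le p$, so it is independent of $x_q$. Therefore
\[
\Pr\bigl(x_q\in\varphi(p)\bigr)<\frac{d_h}{|X|}\le\frac1{|P|^2}.
\]
Consequently, there is an outcome in which $x_q\notin\varphi(p)$ for all pairs with $q\not\le p$. For these pairs we have $\varphi(q)\not\subseteq\varphi(p)$, because $x_q\in\varphi(q)$. So $\varphi$ gives an induced copy of $P$ in $\F$, a contradiction.
\end{proof}

\subsection{Counting the typical schedules}\label{subsec:count}

For $\ell\in[r]$ and $0\le j\le r$, let
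\[
\theta_{\ell,j}=g\,b^{r-\ell}s^{r-j}.
\]
Let $\tau\in\Omega$, and let $J$ be a block. A \emph{$j$-core at $(\tau,J)$} is any subset of the core of a ladder of length $j$ that ends at $(\tau,J)$. In particular, it is a subset of $E_\tau(J)$, and every subset of $E_\tau(J)$ is a $0$-core at $(\tau,J)$.

Let $\C_0(\tau,J)=\{E_\tau(J)\}$. For each $j\in[r]$, fix a maximal family $\C_j(\tau,J)$ of pairwise disjoint $j$-cores at $(\tau,J)$, each of size exactly $\theta_{\ell(J),j}$. Let $V_j(\tau,J)$ be the union of the members of $\C_j(\tau,J)$. By maximality, for $j\in[r]$,
\begin{equation}\label{eq:maximal}
\text{every $j$-core at $(\tau,J)$ has fewer than $\theta_{\ell(J),j}$ elements outside $V_j(\tau,J)$.}
\end{equation}
Since $\theta_{\ell(J),r}\ge g$, Claim~\ref{claim:embed} shows that $V_r(\tau,J)=\emptyset$.

For $z\in[N]$ and $\ell\in[r]$, define the \emph{label} $a_\tau(z,\ell)$ to be the largest $j$ such that
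\[
z\in V_j(\tau,J)\quad\text{for every block $J$ with $\tau(z)\in J$ and $\ell(J)\ge\ell$.}
\]
The value $j=0$ always has this property, and $j=r$ never does. Increasing $\ell$ only removes conditions, so
\[
0\le a_\tau(z,1)\le a_\tau(z,2)\le\dots\le a_\tau(z,r)\le r-1.
\]
For each $z$, there are $\binom{2r-1}{r}\le2^{2r-1}$ such sequences.

Call $\sigma,\tau\in\Omega$ \emph{equivalent} if $a_\sigma=a_\tau$ and $|\sigma^{-1}(i)|=|\tau^{-1}(i)|$ for all $i\in[T]$. The number of equivalence classes is at most
\begin{equation}\label{eq:classes}
2^{(2r-1)N}(N+1)^T.
\end{equation}

We say that a block $J$ \emph{follows} a block $I$ if $I<J$, $\ell(J)\ge\ell(I)$, and $J$ is contained in the parent of $I$.

\begin{claim}\label{claim:separate}
Let $\sigma,\tau\in\Omega$ be distinct and equivalent. Then there are a block $I$, a block $J$ following $I$, an integer $0\le j<r$, and a set $C\in\C_j(\sigma,I)$ such that
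\[
1\le\bigl|C\cap\bigl(E_\tau(J)\setminus V_{j+1}(\tau,J)\bigr)\bigr|<\theta_{\ell(J),j+1}.
\]
\end{claim}

\begin{proof}
The blocks of level $r$ are singletons, so $E_\sigma(I)\ne E_\tau(I)$ for some block $I$. Among such blocks, consider those of the smallest level $\ell$, and let $I$ be the leftmost of them. Then $S^-_\sigma(I)=S^-_\tau(I)$, and the same elements enter during the parent of $I$ under $\sigma$ as under $\tau$.

Choose $z\in E_\sigma(I)$ with $\tau(z)$ as large as possible. The sets $E_\sigma(I)$ and $E_\tau(I)$ are different and have the same size, so $E_\sigma(I)\not\subseteq E_\tau(I)$. Also, $E_\sigma(I)$ is disjoint from $S^-_\tau(I)$. It follows that $\tau(z)>\max I$. Moreover, $\tau(z)$ lies in the parent of $I$.

Let $j=a_\sigma(z,\ell)=a_\tau(z,\ell)$. By the definition of $a_\sigma$, we have $z\in V_j(\sigma,I)$, so $z\in C$ for some $C\in\C_j(\sigma,I)$. By the maximality in the definition of $a_\tau$, there is a block $J$ with $\tau(z)\in J$ and $\ell(J)\ge\ell$ such that $z\notin V_{j+1}(\tau,J)$. This block lies inside the block of level $\ell$ that contains $\tau(z)$, so it follows $I$. The set in the statement contains $z$, which gives the first inequality.

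By the choice of $z$, we have $S^+_\sigma(I)\subseteq S^+_\tau(J)$. Together with $S^-_\sigma(I)=S^-_\tau(I)$, this shows that $(\tau,J)$ can be appended to any ladder that ends at $(\sigma,I)$. Hence $C\cap E_\tau(J)$ is a $(j+1)$-core at $(\tau,J)$, and the second inequality follows from \eqref{eq:maximal}.
\end{proof}

\begin{claim}\label{claim:class}
Every equivalence class has at most $2^N$ members.
\end{claim}

\begin{proof}
Introduce a real variable $w_{z,J,j}$ for each $z\in[N]$, each block $J$ and each $j\in[r]$. There are at most $2TrN<N^2$ variables. To $\tau\in\Omega$ we associate the point $w^\tau$ given by
\[
w^\tau_{z,J,j}=\begin{cases}1&\text{if }z\in E_\tau(J)\setminus V_j(\tau,J),\\0&\text{otherwise.}\end{cases}
\]
To $\sigma\in\Omega$ we associate the polynomial
\[
f_\sigma(w)=\prod_I\ \prod_{j=0}^{r-1}\ \prod_{C\in\C_j(\sigma,I)}\ \prod_{J\text{ follows }I}\ \prod_{u=1}^{\theta_{\ell(J),j+1}-1}\Bigl(u-\sum_{z\in C}w_{z,J,j+1}\Bigr),
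\]
where $I$ ranges over all blocks.

Each set $C$ in this product is contained in $E_\sigma(I)$, so it is disjoint from $E_\sigma(J)$. Thus all of the sums vanish at $w^\sigma$, and $f_\sigma(w^\sigma)\ne0$. On the other hand, if $\tau\ne\sigma$ is equivalent to $\sigma$, then $f_\sigma(w^\tau)=0$ by Claim~\ref{claim:separate}. Therefore the polynomials $f_\sigma$, with $\sigma$ ranging over one equivalence class, are linearly independent.

We next bound their degrees. Fix $\ell\in[r]$ and $0\le j<r$. A block $I$ of level $\ell$ is followed by at most $b^{\ell'-\ell+1}$ blocks of level $\ell'$, for each $\ell'\ge\ell$. Since $\theta_{\ell',j+1}=b^{\ell-\ell'}\theta_{\ell,j}/s$, we get
\[
\sum_{J\text{ follows }I}\theta_{\ell(J),j+1}\le\frac{rb}{s}\,\theta_{\ell,j}.
\]
The number of pairs $(I,C)$ with $\ell(I)=\ell$ and $C\in\C_j(\sigma,I)$ is at most $N/\theta_{\ell,j}$. For $j\ge1$, this holds because the sets $C$ are pairwise disjoint and have size $\theta_{\ell,j}$. For $j=0$, there are $b^\ell$ pairs, and $b^\ell\theta_{\ell,0}=gb^rs^r\le N$ by \eqref{eq:room}. Summing over the $r^2$ choices of $\ell$ and $j$, we obtain
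\[
\deg f_\sigma\le\frac{r^3bN}{s}\le\frac{N}{2L}.
\]
The polynomials of degree at most $D$ in $v$ variables form a space of dimension at most $(v+1)^D$. Hence the equivalence class has at most $(N^2)^{N/(2L)}=2^N$ members.
\end{proof}

By \eqref{eq:classes} and Claim~\ref{claim:class}, we have $|\Omega|\le4^{rN}(N+1)^T$. Now Claim~\ref{claim:typical} and \eqref{eq:T} give
\[
|\Sigma|\le2\cdot3^{rN}|\Omega|\le2\cdot144^{hN}(N+1)^{N^{1/4}}\le256^{hN}=2^{8hN},
\]
provided that $N_0$ is large enough. This proves Theorem~\ref{thm:chains}.

\begin{remark*}
The argument extends to more colors. Fix posets $P_1,\ldots,P_q$ whose heights add up to $H$, and let $n$ be sufficiently large. Then every coloring of $\Q_N$ with the colors $0,1,\ldots,q$, where $N=n+\lfloor50Hn/\log_2n\rfloor$, contains an induced copy of $\Q_n$ in color $0$ or an induced copy of some $P_i$ in color $i$. Indeed, regard color $0$ as red and the other colors as blue. A blue sequence $F_1\subseteq\dots\subseteq F_t$ is determined by the colors of its terms and by its $q$ monochromatic subsequences. If no $P_i$ appears in color $i$, then Theorem~\ref{thm:chains} leaves at most $q^t2^{8HN}$ such sequences for $t=\lfloor N^{1/5}\rfloor$. The extra factor $q^t=2^{o(N)}$ does not affect the contradiction in the proof of Claim~\ref{claim:ramsey}.
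\end{remark*}

\end{document}
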